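# The semileptonic $B$ width at complete $O(\alpha_s\Lambda_{\rm QCD}^3/m_b^3)$ and the CKM element $V_{cb}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the $O(\alpha_s\Lambda_{\rm QCD}^3/m_b^3)$ correction to the width and $q^2$ spectrum of $B\to X_c\ell\bar\nu$. The expression used in current determinations of $|V_{cb}|$ omits the exchange of two hard gluons with the light quarks of the meson, which enters at the same order. We compute this contribution analytically for arbitrary charm mass. At $\mu=m_b$ it enlarges the Darwin term in the width by 20%. It raises $|V_{cb}|$ by $0.16\times10^{-3}$ at fixed hadronic parameters. If $\rho_D^3$ is instead readjusted to keep $\langle q^2\rangle$ unchanged, $\rho_D^3$ falls by 19% and $|V_{cb}|$ moves by only $-0.02\times10^{-3}$.

## Introduction

The element $V_{cb}$ of the quark mixing matrix [1] normalizes the unitarity triangle, and its error propagates to many Standard Model predictions for rare decays. Exclusive semileptonic decays give $|V_{cb}|=(39.8\pm0.6)\times10^{-3}$ [2]. Inclusive decays, described by an Operator Product Expansion (OPE) [3], have long given a higher value. Including all $O(\alpha_s\Lambda_{\rm QCD}^2/m_b^2)$ effects, Alberti, Gambino, Healey and Nandi found

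$$|V_{cb}|=(42.21\pm0.78)\times10^{-3},\tag{1}$$

and identified the $O(\alpha_s\Lambda_{\rm QCD}^3/m_b^3)$ terms as a next step [4].

The width has since been computed at $O(\alpha_s^3)$ [5], and the $1/m_b^5$ terms have been rederived [6]. Mannel, Moreno and Pivovarov obtained the $O(\alpha_s)$ coefficients of the dimension-six two-quark operators for the width and the $q^2$ spectrum [7]. Recent fits that include these coefficients give

$$10^3|V_{cb}|=41.97(48)\ [8],\qquad 41.64(47)\ [9],\qquad 42.32(30)\ [10].\tag{2}$$

Two-quark operators, however, do not exhaust this order. By the gluon equation of motion, the Darwin operator equals $g^2$ times a heavy-light four-quark operator. Four-quark operators with coefficients of order $g^4$ therefore count as $O(\alpha_s)$ corrections to the Darwin term. They arise from two-gluon exchange with a light quark, which the quark-gluon amplitudes of Ref. [7] do not contain.

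This effect is known for the Lagrangian of Heavy Quark Effective Theory (HQET) [11–13]. There, in units of $\alpha_s/4\pi$, the Darwin coefficient has anomalous dimension $13N_c/3$ [11,12], whereas the diagrams of Ref. [7] give $4N_c/3$. To our knowledge the corresponding term in the decay rate has not been computed. It differs from weak annihilation and intrinsic charm [14], where the additional quark fields take part in the weak interaction.

In this Letter we calculate the missing term and estimate its effect on $|V_{cb}|$ and $\rho_D^3$.

## The calculation

We write the width as

$$\Gamma_{sl}=\Gamma_b\Big[C_0+\frac{C_\pi\mu_\pi^2+C_G\mu_G^2}{m_b^2}+\frac{C_D\rho_D^3+C_{LS}\rho_{LS}^3}{m_b^3}+\delta_{\rm known}+\frac{\alpha_s}{4\pi}\,\frac{N_cK_V\rho_D^3+K_A\rho_A^3}{m_b^3}\Big],\tag{3}$$

where $\Gamma_b=A_{ew}G_F^2|V_{cb}|^2m_b^5/192\pi^3$ and $\delta_{\rm known}$ collects the published corrections. Let $\rho=m_c^2/m_b^2$, $\bar\rho=1-\rho$, $L=\ln\rho$ and $\bar L=\ln\bar\rho$. For operators built with spatial derivatives, the tree-level coefficients are [3,15]

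$$\begin{aligned}
C_0&=1-8\rho+8\rho^3-\rho^4-12\rho^2L,\qquad C_\pi=-\tfrac12C_0,\qquad C_G=-C_{LS}=\tfrac12C_0-2\bar\rho^4,\\
C_D&=\tfrac16\,(77-88\rho+24\rho^2-8\rho^3-5\rho^4)+(8+6\rho^2)L .
\end{aligned}\tag{4}$$

The last term of Eq. (3) is new. It involves the matrix elements

$$\begin{aligned}
2M_B\,\rho_D^3&=-\frac{g^2}{2}\sum_q\langle B|\,\bar h_vT^ah_v\;\bar q\not\!v\,T^aq\,|B\rangle,\\
2M_B\,\rho_A^3&=-\frac{g^2}{6}\sum_q\langle B|\,\bar h_v\gamma^{\mu\alpha\nu}T^aT^bh_v\;\bar q\gamma_{\mu\alpha\nu}\{T^a,T^b\}q\,|B\rangle .
\end{aligned}\tag{5}$$

Here $h_v$ is the HQET field, the light quarks are massless, and $\gamma^{\mu\alpha\nu}$ is the antisymmetrized product. The second operator is a spin-spin contact interaction. As in Ref. [7], the HQET operators are renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$.

Our main result is

$$\begin{aligned}
K_V&=F_V+\frac32\,\mathcal P\Big(\ln\frac{\mu^2}{m_b^2}+\frac56\Big)+\frac32(C_\pi+C_G),\qquad \mathcal P=C_D-2C_\pi-C_G,\\
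K_A&=\frac13F_A-C_0\Big(\ln\frac{\mu^2}{m_b^2}+1\Big),
\end{aligned}\tag{6}$$

with

$$\begin{aligned}
F_V={}&\big(48-\tfrac{160}{3}\rho+48\rho^2\big)r\chi-(28-12\rho^2+16\rho^3)\mathcal D+\tfrac{32}{3}(1+\rho^3)L\bar L-\big(6+\tfrac83\rho^3\big)L^2\\
&+\Big(-\frac{7}{5\rho^2}+\frac8\rho-\tfrac{473}{9}+88\rho-53\rho^2+\tfrac{448}{45}\rho^3+\rho^4\Big)\bar L\\
&+\big(-14+\tfrac{62}{3}\rho+\tfrac{83}{3}\rho^2-\tfrac{448}{45}\rho^3-\rho^4\big)L\\
&-\frac{7}{5\rho}+\tfrac{262}{15}+\tfrac{149}{45}\rho-\tfrac{677}{45}\rho^2-\tfrac{26}{3}\rho^3+\tfrac{13}{3}\rho^4,
\end{aligned}\tag{7}$$

$$\begin{aligned}
\tfrac12F_A={}&\big(-64+\tfrac{320}{3}\rho\big)r\chi+(20-60\rho^2+8\rho^3)\mathcal D-\big(\tfrac{40}{3}-40\rho^2+\tfrac{16}{3}\rho^3\big)L\bar L-\big(10\rho^2-\tfrac43\rho^3\big)L^2\\
&+\Big(\frac{7}{3\rho}+\tfrac{91}{9}-42\rho+\tfrac{110}{3}\rho^2-\tfrac{91}{9}\rho^3+3\rho^4\Big)\bar L\\
&+\big(9+\tfrac{71}{3}\rho-78\rho^2+\tfrac{91}{9}\rho^3-3\rho^4\big)L+\tfrac{70}{3}-\tfrac{452}{9}\rho-\tfrac{28}{9}\rho^2+36\rho^3-6\rho^4 .
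\end{aligned}\tag{8}$$

We have defined $r=\sqrt\rho$ and

$$\mathcal D=\frac{\pi^2}{6}-{\rm Li}_2(\rho),\qquad \chi=\frac{\pi^2}{4}-{\rm Li}_2(r)+{\rm Li}_2(-r)+\ln r\,\ln\frac{1+r}{1-r}.$$

Numerical values are given in Table I, and the $q^2$ spectrum in the Appendix. For $\alpha_s=0.22$ the Darwin coefficient is multiplied by $1+2.89\,\alpha_s/\pi=1.20$. By comparison, the two-quark correction found in Ref. [7] for partial rates and moments, with pole masses, is about 5%.

| | $C_0$ | $C_G$ | $C_D$ | $F_V$ | $K_V$ | $K_A$ |
|---|---|---|---|---|---|---|
| $\Gamma_{sl}$ | 0.655 | −1.251 | −10.90 | −28.35 | −41.96 | −0.80 |
| $\int (q^2/m_b^2)\,d\Gamma$ | 0.146 | −0.651 | −5.63 | −16.14 | −23.26 | not evaluated |

*Table I. Coefficients of Eq. (3), and of its analogue for the first $q^2$ moment, at $\rho=0.0575$ and $\mu=m_b$.*

We now derive these results, setting $m_b=1$.

**Two-gluon exchange.** We match the forward amplitude of a $b$ quark at rest and a light quark of zero momentum. If a single gluon couples to the light quark, that gluon is soft, and the diagram is accounted for by two-quark operators. Loops that do not touch the heavy line are scaleless. Only the box and crossed box remain.

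Their sum acts on the heavy line as a gluon propagator $-iD^{ab}_{\mu\nu}$, with $k$ flowing from the vertex $(\nu,b)$ to the later vertex $(\mu,a)$:

$$D^{ab}_{\mu\nu}=-\frac{g^2}{k^6}\sum_q\bar q\Big([T^a,T^b]\,(k_\mu\gamma_\nu+k_\nu\gamma_\mu-g_{\mu\nu}\not\!k)+\{T^a,T^b\}\,\gamma_{\mu\alpha\nu}k^\alpha\Big)q .\tag{9}$$

The color factor on the heavy line is always $T^aT^b$, so the abelian Ward identity applies to the terms with $k_\mu$ or $k_\nu$. They reduce to an end-point term, which vanishes on shell, and to a scaleless integral in which the two vertices coincide. The same argument shows that the result is the same in all covariant gauges.

We next use $T^aT^b\otimes[T^a,T^b]=-\frac12N_c\,T^c\otimes T^c$, together with parity and rotational invariance. The spin sum of an ordinary one-gluon correction, $C_F\,g_{\nu\mu}(\not\!v+1)/k^2$, is then replaced by

$$\frac{N_c\rho_D^3\,\Pi^V_{\nu\mu}+\frac13\rho_A^3\,\Pi^A_{\nu\mu}}{k^6},\qquad \Pi^V_{\nu\mu}=v\!\cdot\!k\;g_{\nu\mu}(\not\!v+1),\qquad \Pi^A_{\nu\mu}=\tfrac12(\not\!v+1)\gamma_{\nu\alpha\mu}k^\alpha(\not\!v+1).\tag{10}$$

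The resulting correction is ultraviolet finite. We evaluate it in four dimensions, multiplying the integrand by $(-k^2/\tau)^{-\eta}$ and discarding the pole at $\eta=0$. This is equivalent to imposing $k_E^2>\tau$ on the Euclidean momentum and dropping powers of $\tau$. The Appendix shows that the two projectors contribute to the width as

$$\Pi^V:\quad F_V+(23-40\rho+24\rho^2-8\rho^3+\rho^4+12L)\ln\tau,\qquad\quad \Pi^A:\quad F_A-3C_0\ln\tau .\tag{11}$$

**Subtraction.** From Eq. (11) we must remove the matrix elements of the tree-level operators, computed with the same regulator. Consider the HQET Hamiltonian whose power corrections have expectation value

$$\tfrac12(c_k\mu_\pi^2-c_F\mu_G^2)+\tfrac14(c_D\rho_D^3+c_S\rho_{LS}^3).$$

By the Hellmann–Feynman theorem, the matrix elements we need are the variation of the two-gluon energy shift around $c_i=1$, with

$$\delta c_k=2C_\pi,\qquad \delta c_F=-2C_G,\qquad \delta c_D=4C_D,\qquad \delta c_S=4C_{LS}.\tag{12}$$

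Let $t=k^2$, $\omega=v\cdot k$ and $\int_k=\int d^Dk/i\pi^{D/2}$. At order $1/m_b^2$ the energy shift is

$$\frac{\alpha_s}{4\pi}\int_k\frac{N_c\rho_D^3\,\mathcal T_V+\rho_A^3\,\mathcal T_A}{t^3}.$$

Second-order perturbation theory, with energy denominator $\omega+c_k\mathbf k^2/2$ and including the two-gluon contact vertices, gives

$$\begin{aligned}
\mathcal T_V&=\frac{c_D}{4}\big[\mathbf k^2-(D-1)\omega^2\big]+\frac{c_k^2\,\mathbf k^2t}{4\omega^2}+\frac{D-2}{4}\,c_F^2\,\mathbf k^2,\\
\mathcal T_A&=c_S\Big[\frac{\omega^2}{2}-\frac{\mathbf k^2}{D-1}\Big]-\frac{c_kc_F\,\mathbf k^2t}{(D-1)\omega^2}-\frac{D-3}{2(D-1)}\,c_F^2\,\mathbf k^2 .
\end{aligned}\tag{13}$$

The $c_S$ term is fixed by agreement with the Dirac amplitude at $c_i=1$. For $\mathcal T_V$ the same agreement serves as a check. The angular averages $\omega^2/t\to1/D$ and $t/\omega^2\to2-D$ turn $\mathcal T/t$ into

$$Z_V=-\frac{D-1}{4D}\big[2c_D-Dc_k^2+(D-2)c_F^2\big],\qquad Z_A=\frac{3c_S+(D-3)c_F^2}{2D}-c_kc_F .\tag{14}$$

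For $D=4-2\epsilon$, the variation (12) gives

$$\delta Z_V=-\tfrac32\big(1-\tfrac\epsilon6\big)\big[\mathcal P+\epsilon\,(C_\pi+C_G)\big]+O(\epsilon^2),\qquad \delta Z_A=C_0 .$$

These multiply $\int_kt^{-2}=1/\epsilon+1+\ln(\mu^2/\tau)$. Removing the pole and subtracting the result from Eq. (11), with the factor $\frac13$ for $\Pi^A$, yields Eq. (6). The subtraction holds equally at fixed $q^2$.

**Checks.** The calculation was done without computer algebra and passes the following tests.

1. The dependence on $\tau$ cancels. In particular, the coefficient of $\ln\tau$ found for $\Pi^V$ equals $\frac32\mathcal P$ computed from Eq. (4), for every $\rho$.
2. Equation (14) adds $3N_c(c_D-2c_k^2+c_F^2)\,\alpha_s/4\pi$ to $dc_D/d\ln\mu$. This turns $4N_c/3$ into the known $13N_c/3$ [11,12].
3. In the abelian limit, $Z_A=-\frac12$ reproduces the recoil correction $-(3\alpha m/\pi M)\ln(M/m)$ to the muonium hyperfine splitting [16].
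4. Poles $1/\rho^2$ and $1/\rho$ occur in separate terms but cancel in the sum as $\rho\to0$.
5. As $\rho\to1$, all terms through $\bar\rho^{\,3}$ cancel, leaving $F_V\to\bar\rho^4(4\bar L+1)$ and $F_A\to\bar\rho^4(12\bar L-16)$. A separate nonrelativistic calculation of the soft-gluon region, given in the Appendix, confirms both limits, including the constants.

## The global fit

We do not repeat the fit to the data. We estimate the effect of the new terms on the fit of Ref. [8], which has

$$m_b^{kin}=4.573\ {\rm GeV},\qquad \overline m_c(2\,{\rm GeV})=1.090\ {\rm GeV},\qquad \rho_D^3(m_b)=0.176(19)\ {\rm GeV}^3 .$$

Its branching fraction of 10.63%, with $\tau_B=1.579$ ps, implies $\Gamma_{sl}/\Gamma_b\simeq0.54$. We use Table I, whose value of $\rho$ differs from the fitted one by about 1%, and $\alpha_s=0.22$. The choice of mass scheme affects the new terms only at higher order.

With all OPE parameters held fixed, $K_V$ lowers the width by 0.75%, so that

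$$|V_{cb}|=(42.13\pm0.48)\times10^{-3}.\tag{15}$$

The error is that of Ref. [8]. The shift of $0.16\times10^{-3}$ is about half the smallest uncertainty in Eq. (2).

The matrix element $\rho_A^3$ has not been measured, but its coefficient is small. Vacuum saturation of both operators in Eq. (5) suggests $\rho_A^3\simeq-7\rho_D^3$. This would change $|V_{cb}|$ by less than $0.01\times10^{-3}$, and we neglect $\rho_A^3$ in both estimates.

The moments that determine $\rho_D^3$ are also corrected. Table I shows that the Darwin term of the normalized moment $\langle q^2\rangle$, without cuts, is multiplied by 1.23. If $\rho_D^3$ alone is readjusted to keep this moment unchanged, it falls to $0.143$ GeV$^3$, a shift of 1.7 times its quoted error. The factors 1.20 and 1.23 then nearly cancel in the width, and

$$|V_{cb}|=(41.95\pm0.48)\times10^{-3}.\tag{16}$$

Equations (15) and (16) describe two simple scenarios and are not bounds on the outcome of a refit. Such a refit must include the experimental cuts. It would also use the lepton-energy and hadronic-mass moments, whose $O(\alpha_s\rho_D^3)$ corrections remain unknown.

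## Conclusion

We have computed the light-quark contribution to the semileptonic width and $q^2$ spectrum at $O(\alpha_s\Lambda_{\rm QCD}^3/m_b^3)$. Together with the two-quark terms of Ref. [7], it completes this order and gives the Darwin term its full one-loop scale dependence.

We do not claim a smaller error on $|V_{cb}|$, since that requires a new fit. Our estimates indicate that the correction matters most for $\rho_D^3$, which is also an input to $B$ lifetimes. It changes $|V_{cb}|$ by $+0.4\%$ in one scenario and $-0.04\%$ in the other, so it does not account for the difference between the inclusive and exclusive values.

## Appendix

### A. Traces

The leptons carry momentum $q$, and $P=v-q$. We use

$$s=q^2,\quad z=1+\rho-s,\quad w=2-z,\quad \lambda=z^2-4\rho,\quad \beta=\sqrt\lambda,\quad h_\pm=1+\rho\pm2s,\quad N=h_+z-4\rho,$$

$$x=P^2,\quad u=x-\rho,\quad y=z+u,\quad \kappa=u+2\rho,\quad \Delta=y^2-4x,$$

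$$\Omega=2\omega,\qquad a=\Omega-t,\qquad c=(P-k)^2-\rho .$$

Define $\langle f\rangle=-\frac1\pi{\rm Im}\int du\,\sqrt\Delta\,f(u+i0)$, with upper limit $u=w-2\sqrt s$. The tree-level width is $C_0=2\int ds\,\beta N$. Each projector in Eq. (10) contributes

$$2\int ds\,\langle T\rangle+\delta Z\,C_0+\delta m\,C_0',\qquad T=\int_k\frac{\mathcal M}{t^3c},\qquad \mathcal M=\frac{N_{bb}}{a^2}+\frac{N_{cc}}{u^2}-\frac{2N_{bc}}{au}.\tag{A1}$$

The terms with $\delta Z$ and $\delta m$ come from the external legs. With $\hat b=\not\!v-\not\!k+1$, $\hat c=\not\!P-\not\!k+r$ and $\hat P=\not\!P+r$, the numerators are

$$N_{bb}=\tfrac12{\rm tr}[\Pi_{\nu\mu}\gamma^\mu\hat b\,\Gamma\hat c\,\Gamma'\hat b\gamma^\nu],\quad N_{cc}=\tfrac12{\rm tr}[\Pi_{\nu\mu}\Gamma\hat P\gamma^\mu\hat c\gamma^\nu\hat P\Gamma'],\quad N_{bc}=\tfrac12{\rm tr}[\Pi_{\nu\mu}\Gamma\hat P\gamma^\mu\hat c\,\Gamma'\hat b\gamma^\nu].$$

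Terms proportional to $c$ have no discontinuity in $N_{bb}$ and are scaleless in $N_{cc}$, so we drop them there.

The lepton tensor is $q_\alpha q_\beta-sg_{\alpha\beta}$. The Ward identity converts its first term into scalar currents. Write the result for $\Gamma=\Gamma'=1$ as $S_0+rS_1$, with $S_{0,1}$ even in $r$. Let $G$ be the even part of the result for $\Gamma\otimes\Gamma'=-\gamma^\alpha\otimes\gamma_\alpha$. The $V-A$ current then gives

$$\mathcal M=(1+\rho)S_0-2\rho S_1+sG=h_+X_++h_-X_--2\rho S_1,\qquad X_\pm=\tfrac12S_0\pm\tfrac14G .$$

For $\Pi^V$ the traces give

$$\begin{aligned}
\frac{\mathcal M_V}{\omega}={}&N\Big[\frac{4+2t}{a^2}+\frac{4\rho+2t}{u^2}-\frac{4(y-a+t)}{au}\Big]-\frac{h_+[4st+2(u-a)^2]}{au}-8s\\
&+\frac{8st(2z+u-\Omega)}{au}-\frac{4c}{au}\big[N-\bar\rho-2s(1+\Omega)+h_+u\big].
\end{aligned}\tag{A2}$$

For $\Pi^A$ it is convenient to use $\gamma^\nu\Pi^A_{\nu\mu}=(\frac12[\not\!k,\gamma_\mu]+v_\mu\!\not\!k-\omega\gamma_\mu)(\not\!v+1)$. The traces give

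$$\begin{aligned}
X_+={}&-\frac{zt(8+t)}{a^2}+\frac1a\Big[2u+t\Big(y+\frac{2z^2+8\rho}{u}\Big)-t^2\Big(1+\frac{2z-2\rho-6}{u}\Big)+\frac{t^3}{u}\Big]-2z-u\\
&+\frac{t(2\rho-2z-u+t)+\Omega(\kappa+t)}{u}+\frac{c}{au}\big[4u-4t-\Omega^2+2\Omega y-2c\big],\\
X_-={}&\frac{t(4+t)(u+2z-t)}{au}-2-t\Big[\frac{2z^2+8\rho}{u^2}+\frac{2z+4}{u}+1\Big]-\frac{t^2(2+u)}{u^2}\\
&+\Omega\Big[1+\frac{2z}{u}+\frac{tz}{u^2}\Big]-\frac{\kappa\,\Omega^2}{u^2}+\frac{c\,\Omega(4+\Omega)}{au},\\
S_1={}&-\frac{2t(8+t)}{a^2}+\frac{6t}{a}+\frac{4t(t+2z+4)}{au}-\frac{2t(2u+4z+\Omega)}{u^2}+\frac{4c\,\Omega}{au}.
\end{aligned}\tag{A3}$$

### B. Loop integrals

Let $L_\tau=\ln\tau$, $\mathcal U=\ln(-u/\rho)$ and $\mathcal L=\ln(-u)-\frac12(L+L_\tau)$. We also need

$$\theta=\ln\frac{z+\beta}{z-\beta},\qquad \ell=\frac\theta\beta,\qquad W=\ln\frac{w+\beta}{w-\beta},\qquad Y=\ln\frac{\lambda}{\sqrt s}.$$

When the charm propagator is cancelled, a remaining factor $c$ averages to $u+t-y\Omega/2$. Such terms reduce to

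$$\int_k\frac1{t^ia^j}=(-1)^i\,\tau^\eta\,\frac{\Gamma(i+j-2+\eta)\,\Gamma(4-j-2i-2\eta)}{\Gamma(j)\,\Gamma(4-i-j-\eta)}.\tag{A4}$$

When the bottom propagator is absent, one Feynman parameter suffices. Define

$$B_i^m=\frac{(-1)^{i+1}\tau^\eta}{i-1+\eta}\int_0^1d\xi\,\xi^m\Big[\frac{1-\xi}{\xi(\xi x-u)}\Big]^{i-1+\eta}.$$

Then $\int_k\{1,\Omega,\Omega^2\}/(t^ic)=\{B_i^0,\ yB_i^1,\ (y^2-x)B_i^2+B_{i-1}^0\}$, where

$$\begin{aligned}
B_1^0&=1-L+L_\tau-\frac{u\,\mathcal U}{x},& B_2^0&=\frac{2\mathcal L+1}{u}-\frac{\mathcal U}{x},& B_2^1&=\frac1x+\frac{\rho\,\mathcal U}{x^2},\\
B_3^0&=\frac{4\rho\mathcal L-x}{2u^3},& B_3^1&=\frac{4\mathcal L+1}{4u^2}-\frac{\rho}{2u^2x}-\frac{\mathcal U}{2x^2},& B_3^2&=\frac{u-\rho}{2ux^2}+\frac{\rho\,\mathcal U}{x^3}.
\end{aligned}\tag{A5}$$

There remain the triangles $I_{ij}=\int_k1/(t^ia^jc)$. We use the Mellin relation between an analytic regulator and a gluon mass, familiar from Ref. [17]. Let $J_j=\int_k1/[(t-\tau)a^jc]$. For $i\ge1$, $I_{ij}$ is the coefficient of $\tau^{i-1}$ in $J_j$ at fixed $L_\tau$. Integration by parts in the Feynman parameters gives

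$$2H\,\partial_\tau J_1=-\lambda\ell+n\,b_c+(2u-w\tau)\,b_b,\qquad -2HJ_2=n\ell-\sigma^2b_c+\tau(\tau-u-2z)\,b_b .$$

Here $H=u^2+\nu\tau+s\tau^2$, $\nu=\lambda-wu$ and $n=(z-2\rho)\tau-zu$. The boundary terms are

$$b_c=-\frac1\sigma\ln\frac{(\tau-u-\sigma)^2}{4\rho\tau},\qquad b_b=-\frac12-\frac{\tau}{12}+\dots,$$

where $\sigma^2=u^2-2\kappa\tau+\tau^2$, with $\sigma=u$ at $\tau=0$. Half-integer powers of $\tau$ are dropped. Expanding in $\tau$, and adding the elementary $I_{01}$, we find

$$\begin{aligned}
I_{01}&=-1-L_\tau+\frac{(s-\bar\rho)L-\beta\theta}{2s},\qquad I_{12}=\frac{z\ell-2\mathcal L}{2u},\qquad I_{21}=\frac{z(2\mathcal L+1)-\lambda\ell-u}{2u^2},\\
I_{22}&=\frac{(\kappa+\nu)\mathcal L+x}{u^3}-\frac{[z\nu+(z-2\rho)u]\,\ell}{2u^3}-\frac{u+2z}{4u^2},\\
I_{31}&=\frac{z(2\rho-\lambda)+(zw+2\rho)u}{2u^4}\Big(\mathcal L+\frac14\Big)+\frac{\nu(\lambda\ell+u)-2zx}{4u^4}+\frac{3w-u}{24u^2}.
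\end{aligned}\tag{A6}$$

The last triangle is

$$I_{11}=\int_0^1d\xi\,\frac{\ln[\varphi/(-u\xi)]}{\varphi+u\xi},\qquad \varphi=1-\bar\rho\,\xi-s\,\xi(1-\xi).$$

For $u>0$ it satisfies $\frac1\pi\sqrt\Delta\,{\rm Im}\,I_{11}=\ln[(y+\sqrt\Delta)/(y-\sqrt\Delta)]$. The function $\mathcal K=\langle I_{11}/u\rangle$ vanishes at $\beta=0$. Differentiating its pole and cut contributions gives

$$\frac{d\mathcal K}{dz}=\theta\Big(\frac{2z}{\lambda}+\frac1{2s}\Big)-\frac{2(Y-L)}{\beta}+\frac{(\bar\rho-s)L}{2s\beta}.\tag{A7}$$

For the external legs we need the self-energy at momentum $mv$. Its integrand has denominator $t^3(m^2-1-2m\omega+t)$. The numerator is $\omega(4-2m+2\omega)$ for $\Pi^V$ and $6\omega(m-1)-4t-2\omega^2$ for $\Pi^A$. By Eq. (A4), the value and derivative at $m=1$ are

$$\delta m_V=\tfrac32,\qquad \delta Z_V=-\tfrac{11}{3}-\tfrac12L_\tau,\qquad \delta m_A=\tfrac32L_\tau-\tfrac92,\qquad \delta Z_A=9-3L_\tau .\tag{A8}$$

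The mass shift changes the kinematics but not the masses in the Ward identity. It therefore multiplies the $m$-derivative, at $m=1$, of the tree-level spectrum

$$\frac{2}{m^3}\sqrt{(m^2+\rho-s)^2-4\rho m^2}\;\big[h_+(m^2+\rho-s)-4\rho m\big].$$

The integral of this derivative over $s$ is $C_0'=\frac{11}{3}-16\rho+20\rho^2-\frac{32}{3}\rho^3+3\rho^4-4\rho^2L$.

### C. The $q^2$ spectrum

Since $\Delta=\lambda-2wu+u^2$, we have $\langle u^{-n}\rangle=R_n$ and $\langle u^{-n}\ln(-u)\rangle=R_nY+p_n$. For $n=1,\dots,4$,

$$R_n=\Big\{\beta,\ -\frac w\beta,\ -\frac{2s}{\beta^3},\ -\frac{2sw}{\beta^5}\Big\},\qquad p_n=\Big\{-\beta-\frac{wW}{2},\ \frac W2-\frac w\beta,\ \frac{w^2-2s}{2\beta^3},\ \frac{w(w^2+6s)}{6\beta^5}\Big\}.$$

Inserting the loop integrals into Eqs. (A2) and (A3) at $\tau=1$, both $2\langle T_V\rangle$ and $\langle T_A\rangle$ take the form

$$\frac{d}{dz}\Big[\Phi\Big(4Y-2L+\frac{25}{3}\Big)\Big]+\frac{Q\,(Y-\frac12L)+E}{\beta}+\mathcal W\,W+\mathcal Y\,\theta+\mathcal Z\,L+k_1\mathcal K+k_0\langle I_{11}\rangle+\langle\alpha\,\mathcal U\rangle .\tag{A9}$$

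For $2\langle T_V\rangle$ the coefficients are

$$\begin{aligned}
Q&=4z^4-(22+6\rho)z^3+(44-4\rho)z^2-(64-88\rho-24\rho^2)z+48-80\rho-64\rho^2,\\
E&=\frac{10z^5}{\rho^2}-\Big(\frac{15}{\rho^2}+\frac{25}{\rho}+\frac{46}{3}\Big)z^4+\Big(74+23\rho-\frac3\rho\Big)z^3+\Big(\frac{48}{\rho}+20\bar\rho\Big)z^2\\
&\quad-\Big(\frac{316}{3}+164\rho+80\rho^2\Big)z+40+88\rho+192\rho^2,\\
\mathcal W&=-2N-6s(h_+-2z)-h_+w^2-4sw,\qquad \mathcal Y=(h_++4)\lambda-\frac{4szN}{\lambda},\qquad \mathcal Z=4w\beta,\\
\Phi&=\frac{sNw}{\beta},\qquad k_1=-4\bar\rho^2+8(1+\rho)s-16s^2,\qquad k_0=8s,\\
u\alpha&=\frac{2N(2x-y)+4sy(x-3\rho)}{x^2}-\frac{16sz}{x}+h_+\Big[\frac{4s+2}{x}+\frac{2y(2\rho-x)}{x^2}-\frac{2\rho(y^2-x)}{x^3}\Big].
\end{aligned}$$

For $\langle T_A\rangle$ they are

$$\begin{aligned}
Q&=12z^4-(30+18\rho)z^3+14(1+\rho)z^2+(20+16\rho+36\rho^2)z-8-24\rho-32\rho^2,\\
E&=\frac{3z^5}{\rho^2}-\Big(\frac{3}{2\rho^2}+\frac{17}{2\rho}-21\Big)z^4-\Big(\frac{23}{2\rho}+79+\frac{63}{2}\rho\Big)z^3+\Big(\frac6\rho+88+58\rho\Big)z^2\\
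&\quad+(61+138\rho+57\rho^2)z-34-220\rho-162\rho^2,\\
\mathcal W&=h_+(1+3\rho+z-3z^2)+h_-(z-4)+4\rho(2z-1),\qquad \mathcal Z=-2w\Big(\beta+\frac{h_-}{\beta}\Big),\\
\mathcal Y&=3h_+(z^2-z+s)+2h_-w-4\rho(2z-1)-2\lambda+\frac{8s}{\lambda}\,(2\rho h_++zh_--2\rho z-4\rho),\\
\Phi&=0,\qquad k_1=2\bar\rho^2+(8+4\bar\rho)s+8s^2,\qquad k_0=-4s,\\
u^2\alpha&=h_+\Big[\frac{2(1-s)u}{x}-\frac{yu^2}{2x^2}\Big]-2\rho\Big[\frac{4u+8z}{x}-\frac{2\rho y}{x^2}\Big]\\
&\quad+h_-\Big[\frac{2z^2+10\rho+(2z+7)u+2u^2}{x}-\frac{y(u^2+2zu-2\rho z)}{2x^2}-\frac{\rho\kappa(y^2-x)}{x^3}\Big].
\end{aligned}$$

Together with the external-leg terms and the subtraction in Eq. (6), these expressions give the correction to $d\Gamma/dq^2$. As in Ref. [7], half-integer powers at zero recoil are integrated by analytic continuation.

The coefficient of $L_\tau$ follows from the same integrals. For $\Pi^V$ it is

$$-\frac32C_0-\int dz\Big[\frac{Q}{2\beta}+2\beta(2s-\bar\rho)\Big],$$

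which evaluates to the expression in Eq. (11). For $\Pi^A$, the logarithm in $2\langle T_A\rangle$ cancels against that in the mass-shift term at each $s$. Only $\delta Z_A$ remains, giving $-3C_0$.

### D. The last integration

The variable $z$ runs from $2r$ to $z_+=1+\rho$. The total derivative in Eq. (A9) does not contribute to the width. The algebraic terms reduce to $\psi_k=\int dz\,z^k/\beta$, with

$$\psi_0=-\tfrac12L,\qquad \psi_1=\bar\rho,\qquad k\,\psi_k=z_+^{k-1}\bar\rho+4\rho(k-1)\psi_{k-2}.$$

Polynomials multiplying $W$, $\theta$ or $\mathcal K$ are integrated by parts, using $W'=(\bar\rho-s)/s\beta$, $\theta'=2/\beta$ and Eq. (A7). A polynomial divided by $\beta$ can be written as $(f\beta)'+{\rm const}/\beta$ with $f$ polynomial. The remaining integrals are then

$$\int dz\,(f\beta)'\,Y=f(z_+)\,\bar\rho\,\big(\bar L+\tfrac14L\big)+\int\frac{dz}{\beta}\Big[\frac{f\lambda-f(z_+)\bar\rho^2}{2(z-z_+)}-2zf\Big],$$

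$$\int dz\,\frac Y\beta=-\frac{L^2}{4}-\frac{\mathcal D}{2},\qquad \int dz\,\frac{z\theta}{\lambda}=\frac{L^2}{4}+\mathcal D-L\bar L,\qquad \int dz\,\frac\theta\lambda=\frac\chi r .$$

In the last two terms of Eq. (A9) we integrate over $s$ first, at fixed $x$. The $k_0$ term is then elementary. For the $\alpha$ term we use $\phi_k=\int ds\,s^k\sqrt\Delta$, which obey

$$\phi_0=\tfrac12(1-x^2)+x\ln x,\qquad \phi_1=(1+x)\phi_0-\tfrac13(1-x)^3,$$

$$(k+2)\phi_k=(2k+1)(1+x)\phi_{k-1}-(k-1)(1-x)^2\phi_{k-2}\qquad(k\ge2).$$

A term $f(x)\,\mathcal U/u^n$ contributes the finite part of $\int_\rho^1dx\,f/u^n$, minus $L$ times the residue of $f/u^n$ at $u=0$. The only non-elementary finite part is that of $\int_\rho^1dx\,\ln x/u$, which equals $\mathcal D+\frac12L^2$.

Summing all terms gives Eqs. (7) and (8). Table II lists the separate contributions.

| | $Q$ | $E$ | $\mathcal W$ | $\mathcal Y,\ k_1$ | $\mathcal Z$ | $k_0$ | $\alpha$ | legs | sum |
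|---|---|---|---|---|---|---|---|---|---|
| $F_V$ | −26.61 | −436.74 | −3.72 | −7.59 | −4.45 | −0.16 | 449.05 | 1.87 | −28.35 |
| $F_A/2$ | 3.19 | 56.76 | −1.81 | 13.28 | 4.63 | 0.08 | −72.88 | −3.46 | −0.21 |

*Table II. Integrals of the terms in Eq. (A9), and the external-leg terms, at $\rho=0.0575$.*

With an additional weight $s$, the same steps give the function for the first moment:

$$\begin{aligned}
F_V^{(1)}={}&\big(48-\tfrac{400}{3}\rho-\tfrac{400}{3}\rho^2+48\rho^3\big)r\chi-(22+26\rho-264\rho^2-2\rho^3+10\rho^4)\mathcal D\\
&+\big(\tfrac{20}{3}+\tfrac{32}{3}\rho-120\rho^2+\tfrac{32}{3}\rho^3+\tfrac{20}{3}\rho^4\big)L\bar L-\big(6+5\rho-30\rho^2+\tfrac83\rho^3+\tfrac53\rho^4\big)L^2\\
&+\Big(-\frac1{3\rho^2}+\frac7{2\rho}-\tfrac{2641}{45}+\tfrac{2825}{18}\rho-17\rho^2-\tfrac{1703}{18}\rho^3+\tfrac{89}{9}\rho^4+\tfrac3{10}\rho^5\Big)\bar L\\
&+\big(-14+\tfrac{328}{3}\rho+\tfrac{616}{3}\rho^2+\tfrac{851}{18}\rho^3-\tfrac{86}{9}\rho^4-\tfrac3{10}\rho^5\big)L\\
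&-\frac1{3\rho}+\tfrac{1697}{60}+\tfrac{14963}{90}\rho-\tfrac{1999}{10}\rho^2+\tfrac{283}{45}\rho^3-\tfrac{341}{180}\rho^4+\tfrac{13}{10}\rho^5 .
\end{aligned}$$

It vanishes through $O(\bar\rho^{\,5})$, as the phase space requires. The tree-level coefficients of this moment are known [7,18].

### E. The small-velocity check

For $\rho\to1$, a soft gluon couples to the current $\mathbf P\,\Gamma/\omega+\partial_{\mathbf p}\Gamma$ plus the magnetic commutator $[i\boldsymbol\sigma\times\mathbf k,\Gamma]/2\omega$. Here $\Gamma$ is the two-component weak vertex, and $\mathbf p$ is a common shift of both quark momenta.

Integrating over the leptons, and over the gluon energy and virtuality, gives $-\frac{256}{5}\,\eta\,(\bar\rho/2)^{4-2\eta}\,\Xi$. In terms of the Euler beta functions $e_n=B(-n-2\eta,n+5)$ and $d_n=B(-n-\eta,\frac32)$,

$$\begin{aligned}
\Xi_V&=\big(\tfrac47e_3+e_2+\tfrac32e_1\big)\big(\tfrac23d_2+\tfrac13d_1\big)+e_1(d_2-d_1),\\
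\Xi_A&=-\big(e_2+\tfrac32e_1\big)\big(\tfrac13d_2+\tfrac23d_1\big)-\tfrac12e_1(d_2-d_1).
\end{aligned}$$

The finite parts are $\bar\rho^4(4\bar L+1)$ and $\bar\rho^4(12\bar L+2)$.

Hard gluons contribute at this order only through the quark mass shifts. These cancel between $b$ and $c$ for $\Pi^V$. For $\Pi^A$ the charm spin averages to zero, which leaves $4\bar\rho^4\,\delta m_A=-18\bar\rho^4$. The sums agree with the limits of Eqs. (7) and (8).
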